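\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\ud}{\mathrm d}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fn}{\mathfrak n}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\step}[1]{\par\smallskip{\bf Step #1.}}

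\begin{document}
\title[Existence for reflected BSDEs in non-convex domains]{Existence for reflected BSDEs in non-convex domains of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study backward stochastic differential equations (BSDEs) reflected in a compact set of positive reach. First, we prove that, in a Brownian filtration, a solution exists if and only if there are approximate solutions of bounded energy. Second, we deduce existence, for arbitrary terminal values and Lipschitz generators, whenever the universal cover of the set carries a strongly convex function. This applies to planar sets of any topology, and to star-shaped or locally CAT(0) sets of any dimension. We obtain uniqueness in CAT(0) domains, so that in the plane it holds exactly for the simply connected ones. Finally, we exhibit a contractible domain in $\R^3$ in which existence fails. These results extend the existence and uniqueness theorem of \cite{ACNR} and remove the smallness condition from the existence theorem of \cite{CNR}.
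\end{abstract}

\maketitle

Mathematics Subject Classification: 60H10, 60D05, 60G44

\section{Introduction}
\subsection{Motivation and main contributions}

A BSDE reflected in a closed set $D\subset\R^d$ is the equation
\begin{equation}\label{eq:rbsde}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,\ud s-\int_t^T\ud K_s-\int_t^TZ_s\,\ud W_s,\qquad Y_t\in D,\quad \dot K_t\in\fn(Y_t),
\end{equation}
where $\fn(x)$ is the exterior normal cone at $x$. For convex $D$, it is well posed by \cite{GP}. The non-convex case was taken up by Chassagneux, Nadtochiy and Richou \cite{CNR}, who consider smooth weakly star-shaped domains and data that are either small or Markovian. More recently, Arnaudon, Chassagneux, Nadtochiy and Richou \cite{ACNR} proved existence and uniqueness for an arbitrary terminal value when $D$ is the closure of a bounded, simply connected, \emph{planar} domain which is locally $C^2$-diffeomorphic to a convex set (property \textbf{(R)}). They require $|f(\cdot,0,0)|^{1/2}$ to lie in the BMO closure of $\mathcal H^\infty$. Their construction rests on the convexity of the geodesic distance on $D\times D$, which is also what gives uniqueness.

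Uniqueness fails in planar domains with holes and in many domains of higher dimension. Two questions therefore remain.
\begin{enumerate}
\item Can solutions be constructed for general data when uniqueness fails?
\item Does a solution exist in every bounded domain with property \textbf{(R)}?
\end{enumerate}
We show that the answer to the first question is positive, and that the answer to the second is positive for $d=2$ and negative for every $d\ge3$.

Our starting point is Theorem \ref{thm:criterion}: in any compact connected set of positive reach, \eqref{eq:rbsde} has a solution if and only if it has approximate solutions of bounded energy. The solution is adapted to the given Brownian filtration. Theorem \ref{thm:existence} then gives existence for every terminal value, and every Lipschitz generator with $\E\int_0^T|f(t,y_0,0)|\,\ud t<\infty$, as soon as the universal cover of $D$ carries one strongly convex function. This condition holds if $d=2$, if $D$ is locally CAT(0), and if $D$ is star-shaped or weakly star-shaped (Corollary \ref{cor:examples}). Theorem \ref{thm:unique} gives uniqueness in CAT(0) domains of any dimension, and Theorem \ref{thm:planar} summarizes the planar case. In the opposite direction, Theorem \ref{thm:counter} shows that existence fails in the half shell $\{x\in\R^3:1\le|x|\le2,\ x_3\ge0\}$. This example is a borderline one: if $x_3\ge0$ is replaced by $x_3\ge\eps$, with $0<\eps<1$, then Theorem \ref{thm:existence} applies. We do not claim, however, that the geometric condition of that theorem is necessary.

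For $f=0$, the problem is that of finding a $\Gamma$-martingale with a prescribed terminal value. On manifolds, it was solved under convexity or smallness conditions in \cite{Kendall,Picard91,Darling,Arnaudon}, and on the circle in \cite{Picard89}. For quadratic systems, a Lyapunov function yields existence in the Markovian case \cite{XZ}, while general bounded data may admit no solution \cite{FdR}. Closest in spirit to Theorem \ref{thm:criterion} is the work of Wang \cite{Wang}, who proves existence without uniqueness for a specific family of two-dimensional quadratic systems. That proof also uses the limit values of approximate solutions, but relies on convex sets of attainable values in coordinates adapted to the system.

Let us describe our method. Approximate solutions need not have a subsequence converging in probability, and a limit in law need not be adapted to $W$. We keep instead, for each $\omega$, the set $G(\omega)$ of \emph{all} limit points of their graphs, which is adapted. A partial solution is an exact solution, up to a stopping time, that ends in $G$. We extend it by following an approximate solution for a short while, moving to a nearby point of $G$, and solving backward from this point by a perturbation argument. The difficulty is that the approximate solutions may move faster and faster, so that the nearby point of $G$ lies slightly in the past. We overcome it by accelerating the Brownian motion just before finitely many predictable times. An ordering argument in the style of \cite{BB} then produces a partial solution that cannot be extended, and this is a solution.

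The rest of this section fixes the setting. Section \ref{sec:local} contains a stability estimate and the perturbation result. The solvability criterion is proved in Section \ref{sec:criterion}, and approximate solutions are constructed in Section \ref{sec:existence}. Section \ref{sec:unique} deals with uniqueness, and Section \ref{sec:counter} with non-existence.

\subsection{Notations}
We work, without loss of generality, on the Wiener space $\Omega=C(\R_+;\R^{d'})$, with canonical process $W$ and augmented filtration $(\cF_t)$. Recall that every stopping time $\tau$ is predictable and satisfies $\cF_{\tau-}=\cF_\tau$. We fix $T>0$, and write $\E_t=\E[\,\cdot\,|\cF_t]$ and $\|Z\|_2^2=\E\int_0^T|Z_t|^2\ud t$. The corresponding scalar product is $\langle\cdot,\cdot\rangle_2$. The variation of $K$ on $[0,t]$ is $\Var_t(K)$. A semimartingale defined on $[0,\tau]$ is kept constant after $\tau$. We write $\ud U\ge\ud V$ if $U-V$ is nondecreasing, and $\ud U\succeq\ud V$ if $U-V$ is a local submartingale. The constant $C$ may change from line to line.

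\subsection{Framework}
The next two assumptions are in force in the whole paper.

\begin{Assumption}\label{ass:D}
The set $D\subset\R^d$ is compact and connected, and its reach is larger than some $R>0$. In particular, each $y$ with $\fd(y):=\dist(y,D)\le R$ has a unique nearest point $P(y)\in D$.
\end{Assumption}

\begin{Assumption}\label{ass:f}
The terminal value $\xi$ is $\cF_T$-measurable with values in $D$. The generator $f:\Omega\times[0,T]\times D\times\R^{d\times d'}\to\R^d$ is progressively measurable and $L$-Lipschitz in $(y,z)$, and $\E\int_0^T|f(t,y_0,0)|\,\ud t<\infty$ for some $y_0\in D$.
\end{Assumption}

The closure of a bounded domain with property \textbf{(R)} satisfies Assumption \ref{ass:D}; see \cite[Section 1.3]{ACNR}. We denote by $\fn(x)$ the polar of the tangent cone of $D$ at $x$. By \cite[Theorem 4.8]{Federer}, $P$ is $2$-Lipschitz on $\{\fd\le R/2\}$, $y-P(y)\in\fn(P(y))$, $\fd$ is $C^1$ on $\{0<\fd<R\}$ with gradient $(y-P(y))/\fd(y)$, and
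\begin{equation}\label{eq:normal}
u\cdot(x'-x)\le\frac{|u|}{2R}|x'-x|^2,\qquad x,x'\in D,\quad u\in\fn(x).
\end{equation}
Conversely, if $u\cdot(x'-x)\le C|x'-x|^2$ for all $x'\in D$, then $u\in\fn(x)$. Moreover, $\fd$ is locally semiconvex on $\{\fd<R/2\}$, with a uniform constant \cite[Proposition 3.8]{RZ}.

We shall evaluate $f$ outside $D$. Enlarging $L$, we extend it to $y$ in a closed ball containing $D$ by McShane's formula, and then to $y\in\R^d$ by projection on that ball. Let $\cL$ be the set of $L$-Lipschitz maps $\varphi(y,z)$ that factor through this projection. It is separable for the norm $\|\varphi\|=\sup|\varphi(y,z)|/(1+|z|^2)$, and
\begin{equation}\label{eq:gen}
|\varphi(y,z)-\varphi'(y,z)|\le(1+m^2)\|\varphi-\varphi'\|+\frac{2L}{m}|z|^2,\qquad\varphi,\varphi'\in\cL,\quad m>0.
\end{equation}
We view $f_t=f(t,\cdot,\cdot)$ as an $\cL$-valued process, equal to zero after $T$, and set
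\[
g_t:=1+\sup_y|f(t,y,0)|,\qquad\text{so that}\qquad|f(t,y,z)|\le g_t+L|z|.
\]

Any continuous semimartingale $Y$ determines a unique pair $(Z,K)$, with $K$ continuous, of finite variation and null at zero, through
\begin{equation}\label{eq:decomp}
\ud Y_t=\ud K_t-f(t,Y_t,Z_t)\,\ud t+Z_t\,\ud W_t.
\end{equation}
This convention is used throughout: $Y^n$ comes with $(Z^n,K^n)$, and so on.

\begin{Definition}\label{def:sol}
Let $\tau\le T$ be a stopping time. A \emph{solution on $[0,\tau]$} is a continuous $D$-valued semimartingale $Y$ on $[0,\tau]$ such that $K=\int_0^\cdot k_t\,\ud t$, with $k_t\in\fn(Y_t)$ a.e.\ and $\E\int_0^\tau(|Z_t|^2+|k_t|)\,\ud t<\infty$. It is a \emph{solution of \eqref{eq:rbsde}} if $\tau=T$ and $Y_T=\xi$.
\end{Definition}

This is the notion used in \cite{ACNR}, since It\^o's formula for $|Y|^2$ shows that $\E\Var_T(K)<\infty$ implies $\|Z\|_2<\infty$. We now collect four elementary lemmas.

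\begin{Lemma}\label{lem:kbound}
Every solution satisfies $|k_t|\le|f(t,Y_t,Z_t)|+|Z_t|^2/(2R)$ a.e.
\end{Lemma}
\begin{proof}
Let $\phi$ be a progressive $[0,1]$-valued process vanishing where $k=0$, and let $u=\phi k/|k|$. By \eqref{eq:normal}, $u_t\cdot(Y_{t+\eps}-Y_t)\le\phi_t|Y_{t+\eps}-Y_t|^2/(2R)$. Expand the square by It\^o's formula, integrate with respect to $\ud t\otimes\ud\P$, divide by $\eps$ and let $\eps\to0$. This gives $\E\int u\cdot(k-f)\,\ud t\le\E\int\phi|Z|^2\ud t/(2R)$, and $\phi$ is arbitrary.
\end{proof}

\begin{Lemma}\label{lem:closed}
Let $y^n:[0,T]\to D$ converge uniformly to a continuous $y$, and let $k^n_t\in\fn(y^n_t)$ a.e. If $\liminf\int_0^T|k^n|\,\ud t<\infty$ and $\int_0^\cdot k^n\ud t\to\int_0^\cdot k\,\ud t$ uniformly, then $k_t\in\fn(y_t)$ a.e.
\end{Lemma}
\begin{proof}
Along a subsequence, $|k^n_t|\,\ud t$ converges weakly to a finite measure. Let $m_t$ be the density of its absolutely continuous part. Passing to the limit in \eqref{eq:normal}, we get $k_t\cdot(x-y_t)\le m_t|x-y_t|^2/(2R)$ a.e., for all $x$ in a countable dense subset of $D$.
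\end{proof}

We equip $D$ with its length metric. Projecting short segments on $D$ shows that this metric is bi-Lipschitz equivalent to the Euclidean one. A geodesic is a locally minimizing curve of constant speed. The next fact is known (see \cite{Canino}), and we include a short proof.

\begin{Lemma}\label{lem:geod}
Every geodesic $\gamma$ has a Lipschitz derivative, and $\ddot\gamma\in\fn(\gamma)$, $|\ddot\gamma|\le|\dot\gamma|^2/R$ a.e.
\end{Lemma}
\begin{proof}
We may assume that $\gamma:[0,1]\to D$ is minimizing. Minimize $N\sum|x_{i+1}-x_i|^2+N^{-1}\sum|x_i-\gamma_{i/N}|^2$ over the chains $x_0=\gamma_0,\dots,x_N=\gamma_1$ in $D$. Comparison with $x_i=\gamma_{i/N}$ and lower semicontinuity show that the linear interpolations of the minimizers converge to $\gamma$ in $H^1$. By minimality,
$u_i:=N^2(x_{i+1}-2x_i+x_{i-1})-(x_i-\gamma_{i/N})\in\fn(x_i)$. Taking $x'=x_{i\pm1}$ in \eqref{eq:normal}, we get
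\[
|u_i|\le\frac{N^2}{2R}\big(|x_{i+1}-x_i|^2+|x_{i-1}-x_i|^2\big)+|x_i-\gamma_{i/N}|.
\]
Viewed as a step function, the right-hand side converges to $|\dot\gamma|^2/R$ in $L^1$. Hence $(u_i)$ converges weakly in $L^1$, its limit is $\ddot\gamma$, and Lemma \ref{lem:closed} applies.
\end{proof}

In particular, if $p$ is a $[0,1]$-valued martingale and $\gamma:[0,1]\to D$ is a geodesic, the It\^o--Tanaka and occupation formulas give
\begin{equation}\label{eq:geomart}
\ud\gamma(p_t)=\dot\gamma(p_t)\,\ud p_t+\tfrac12\ddot\gamma(p_t)\,\ud\langle p\rangle_t,
\end{equation}
so that $\gamma(p)$ is a solution for the zero generator.

\begin{Lemma}\label{lem:dist}
For each $r\in(0,R/8]$, there are a constant $C_r$ and a $1$-Lipschitz function $\fd_r:\R^d\to[0,2r]$, equal to $\fd$ on $\{\fd\le r\}$ and $C^1$ outside $D$, such that every continuous semimartingale $Y$ satisfies
\[
\ud\fd_r(Y_t)\ge\nabla\fd_r(Y_t)\cdot\ud Y_t-C_r|Z_t|^2\ud t,\qquad\text{where }\nabla\fd_r:=0\text{ on }D.
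\]
\end{Lemma}
\begin{proof}
Take $\fd_r=\chi(\fd)$, where $\chi$ is smooth, $0\le\chi'\le1$, $\chi(s)=s$ for $s\le r$, and $\chi$ is constant on $[2r,\infty)$. For $\eps<r$, let $\iota_\eps$ be smooth, convex and null near $0$, with $\iota_\eps'=1$ on $[\eps,\infty)$. The functions $\chi(\iota_\eps(\fd))$ are $C^1$ and uniformly semiconvex, so they satisfy the inequality by mollification. It remains to let $\eps\to0$.
\end{proof}

\section{Stability and local existence}\label{sec:local}

\subsection{A stability estimate}
We measure how far a vector $u$ is from being normal at $y$ by
\[
\nu(y,u):=\sup_{x\in D}\Big(u\cdot(x-y)-\frac{|u|}{2R}|x-y|^2\Big)^+.
\]
It vanishes if $y\in D$ and $u\in\fn(y)$. It is positively homogeneous in $u$, so that $\int\nu(Y,\ud K)$ makes sense. If $\fd(y),\fd(y')\le1$, then
\begin{align}
|\nu(y,u)-\nu(y',u')|&\le C\big(|u||y-y'|+|u-u'|\big),\label{eq:nu1}\\
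u\cdot(y'-y)&\le\frac{|u|}{2R}|y'-y|^2+\nu(y,u)+C|u|\,\fd(y').\label{eq:nu2}
\end{align}
As in \cite{CNR}, stability is governed by an exponential moment of the variation of $K$:
\begin{equation}\label{eq:tame}
\E_t\exp\Big(\frac{16}{R}\big(\Var_T(K)-\Var_t(K)\big)\Big)\le M,\qquad t\le T.
\end{equation}

\begin{Proposition}\label{prop:stab}
Let $Y^1,Y^2$ be continuous semimartingales on $[0,\tau]$ satisfying \eqref{eq:tame} and $\fd(Y^i)\le1$. Then, for every stopping time $\sigma\le\tau$,
\[
\E|Y^1_\sigma-Y^2_\sigma|^2+\|Z^1-Z^2\|_2^2\le C_M\,\E\big[|Y^1_\tau-Y^2_\tau|^2+\mathcal R_\tau\big],
\]
where $C_M$ depends only on $M,D,R,L,T$, and
\[
\mathcal R_t:=\sum_{i=1,2}\int_0^t\Big(\nu(Y^i,\ud K^i)+\big(\fd(Y^1)+\fd(Y^2)\big)\,\ud\Var(K^i)\Big).
\]
\end{Proposition}
\begin{proof}
Let $\Delta=Y^1-Y^2$, $\Delta Z=Z^1-Z^2$ and $V=(\Var(K^1)+\Var(K^2))/R$. By \eqref{eq:nu2},
\begin{equation}\label{eq:square}
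\ud|\Delta|^2\ge\big(\tfrac12|\Delta Z|^2-C|\Delta|^2\big)\ud t-|\Delta|^2\ud V-C\,\ud\mathcal R+2\Delta\cdot\Delta Z\,\ud W.
\end{equation}
Write $m_t=\E_te^{8V_\tau}$ and $\ud m=m\zeta\,\ud W$. By \eqref{eq:tame} and the Cauchy--Schwarz inequality, $w:=e^Vm^{-1/8}$ takes values in $[M^{-1/8},1]$. It satisfies $\ud w=w(\ud V+\frac9{128}|\zeta|^2\ud t-\frac18\zeta\,\ud W)$. Since $\frac14|\Delta||\Delta Z||\zeta|\le\frac14|\Delta Z|^2+\frac1{16}|\Delta|^2|\zeta|^2$, we obtain
\[
\ud\big(e^{Ct}w|\Delta|^2\big)\succeq e^{Ct}w\big(\tfrac14|\Delta Z|^2\ud t-C\,\ud\mathcal R\big).
\]
As $\Delta$ is bounded, the claim follows by localization.
\end{proof}

Taking for $\sigma$ a hitting time, we see that the estimate also controls $\sup_t|Y^1_t-Y^2_t|$ in probability.

\subsection{Existence near a given process}

\begin{Proposition}\label{prop:local}
For each $\Lambda>0$, there exist $\delta_\Lambda\in(0,1)$ and $M_\Lambda$ with the following property. Let $\bar Y$ be a continuous semimartingale on $[0,\tau]$, with $\bar K=\int_0^\cdot\bar k\,\ud t$, such that
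\[
\nu(\bar Y,\bar k)=0,\qquad\fd(\bar Y)\le\delta_\Lambda,\qquad\int_0^\tau\big(g+|\bar k|+|\bar Z|^2\big)\ud t\le\Lambda.
\]
Let $\eta$ be $\cF_\tau$-measurable and $D$-valued, with $|\eta-\bar Y_\tau|\le\delta_\Lambda$. Then there is a solution $Y$ on $[0,\tau]$ with $Y_\tau=\eta$, which satisfies \eqref{eq:tame} with $M=M_\Lambda$.
\end{Proposition}

\begin{proof}
Set $\lambda=g+|\bar k|+|\bar Z|^2\ge1$ and
\[
\beta_t=b^2\exp\Big(-C_1\int_0^t\lambda\,\ud s\Big),\qquad\delta=\delta_\Lambda=b^2e^{-C_1\Lambda-C_0T},
\]
where $C_0$, $C_1$ and $b\le(1\wedge R)/24$ will be chosen in this order. Note that $e^{C_0T}\delta^2\le\beta_t$ and $\delta\le\beta_t$. Constants denoted by $C$ do not depend on $\Lambda,C_1,b$.

\step{1} We penalize the equation near $\bar Y$, with the intensity $n\lambda$. For $n\ge1/\delta$, let
\[
\vartheta_t(y)=1\wedge\big(2-|y-\bar Y_t|^2/\beta_t\big)^+,\qquad p_t(y)=n\lambda_t\vartheta_t(y)(y-P(y)).
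\]
We have $\fd\le3b$ on the support of $\vartheta_t$. Let $Y^n$ solve \eqref{eq:decomp} with
\[
Y^n_\tau=\eta,\qquad\dot K^n=k^n:=p(Y^n)+(1-\vartheta(Y^n))\bar k.
\]
This BSDE has a square integrable solution by Picard iteration, because its Lipschitz coefficient in $y$ is a multiple of $\lambda$ and $\int_0^\tau\lambda\,\ud t$ is bounded. Put $\Delta=Y^n-\bar Y$, $\Delta Z=Z^n-\bar Z$ and $\fd^n=\fd(Y^n)$. Where $\vartheta>0$, we have $|\Delta|^2\le2\beta$. There, \eqref{eq:normal} with $x'=P(\bar Y)$ and the condition $\nu(\bar Y,\bar k)=0$ give
\[
\Delta\cdot p\ge|p|(\fd^n-C\beta),\qquad\Delta\cdot\bar k\le\lambda(\fd^n+C\beta).
\]
Since $k^n-\bar k=p-\vartheta\bar k$ and $n(\fd^n)^2-\fd^n\ge-\beta$, there is a constant $C_0\ge1$ such that, at all times,
\begin{equation}\label{eq:loc1}
\ud|\Delta|^2\succeq\big(\tfrac12|\Delta Z|^2-C_0|\Delta|^2-C_0\beta(|p|+\lambda)\big)\ud t.
\end{equation}
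Let $\kappa=C_0e^{C_0T}$ and $r=(R/8)\wedge(4\kappa)^{-1}$, and impose $3b\le r$. Lemma \ref{lem:dist} yields
\begin{equation}\label{eq:loc2}
\ud\fd_r(Y^n)\ge\big(|p|-C\lambda-C|\Delta Z|^2\big)\ud t+\nabla\fd_r(Y^n)\cdot Z^n\ud W.
\end{equation}
Consider $\Phi=e^{C_0t}|\Delta|^2-\beta\,(1-\kappa\fd_r(Y^n))$. As $\kappa\fd_r\le1/2$, the last two displays imply
\[
\ud\Phi\succeq\Big((\tfrac12-C\kappa\beta)|\Delta Z|^2+\beta\lambda(\tfrac12C_1-\kappa-C\kappa)\Big)\ud t\ge\tfrac14|\Delta Z|^2\ud t,
\]
once $C_1$ is large and $b$ is small. Moreover, $\sup|\Phi|$ is integrable and $\Phi_\tau\le0$. Hence $-b^2\le\Phi\le0$, and
\begin{equation}\label{eq:loc3}
|\Delta_t|^2\le\beta_t,\qquad\E_t\int_t^T|\Delta Z|^2\ud s\le4b^2.
\end{equation}
In particular, $\vartheta(Y^n)=1$ and $k^n=n\lambda(Y^n-P(Y^n))$.

\step{2} Let $N=-\int_0^\cdot\nabla\fd_r(Y^n)\cdot Z^n\ud W$. By \eqref{eq:loc2},
\[
\int_t^T|k^n|\,\ud s\le C\Lambda+C\int_t^T|\Delta Z|^2\ud s+N_T-N_t,\qquad\langle N\rangle_T-\langle N\rangle_t\le2\Lambda+2\int_t^T|\Delta Z|^2\ud s.
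\]
Recall that $(\E_te^{q(N_T-N_t)})^2\le\E_te^{2q^2(\langle N\rangle_T-\langle N\rangle_t)}$. For small $b$, the bound \eqref{eq:loc3} and the John--Nirenberg inequality \cite{Kazamaki} therefore show that $K^n$ satisfies \eqref{eq:tame}, with a constant $M_\Lambda$ independent of $n$ and $b$. As $\fd^n\le|k^n|/n$, it follows that $\E\int_0^\tau\fd^n\ud t\to0$.

\step{3} We prove convergence by an absorption argument, in the spirit of \cite{Kobylanski}. Let $s=\fd^n+\fd^m\le6b$. Since $s_\tau=0$ and $\ud(s^2)\ge2s\,\ud s$, inequality \eqref{eq:loc2} gives
\[
\E\int_0^\tau s(|k^n|+|k^m|)\,\ud t\le C\,\E\int_0^\tau s(\lambda+|Z^n|^2+|Z^m|^2)\,\ud t.
\]
For fixed $l$, we have $\E\int_0^\tau s(\lambda+|Z^l|^2)\,\ud t\to0$ as $n,m\to\infty$. Also, $\nu(Y^n,k^n)\le C\fd^n|k^n|$ by \eqref{eq:nu1}. Proposition \ref{prop:stab} now yields
\[
\sup_\sigma\E|Y^n_\sigma-Y^m_\sigma|^2+\|Z^n-Z^m\|_2^2\le C_\Lambda b\,\big(\|Z^n-Z^l\|_2^2+\|Z^m-Z^l\|_2^2\big)+o(1),
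\]
with $C_\Lambda$ independent of $b$. Let $n,m\to\infty$ and then $l\to\infty$. If $2C_\Lambda b<1$, we find that $Z^n$ converges for $\|\cdot\|_2$, and then that $Y^n$ and $K^n$ converge uniformly in probability. The limit $Y$ is $D$-valued, and $K$ satisfies \eqref{eq:tame} by Fatou's lemma. Passing to the limit in \eqref{eq:loc2}, we get
\[
\E\big[\1_F|K_{t'}-K_t|\big]\le C\,\E\Big[\1_F\int_t^{t'}(\lambda+|Z|^2)\,\ud u\Big],\qquad t<t',\quad F\in\cF_t.
\]
Thus $K$ is absolutely continuous. Lemma \ref{lem:closed}, applied to $P(Y^n)$ along a subsequence, shows that $k\in\fn(Y)$.
\end{proof}

\section{From approximate solutions to solutions}\label{sec:criterion}

\begin{Definition}
An \emph{approximating sequence} for \eqref{eq:rbsde} is a sequence of continuous semimartingales $Y^n$ on $[0,T]$ such that
\begin{equation}\label{eq:defect}
|Y^n_T-\xi|+\sup_{t\le T}\fd(Y^n_t)+\int_0^T\nu(Y^n,\ud K^n)\longrightarrow0\quad\text{in probability}.
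\end{equation}
The \emph{energy} of a continuous semimartingale $Y$ is $\cE(Y):=\|Z\|_2^2+\E\Var_T(K)$.
\end{Definition}

\begin{Theorem}[Solvability criterion]\label{thm:criterion}
Equation \eqref{eq:rbsde} has a solution if and only if it has an approximating sequence with $\cE_*:=\liminf\cE(Y^n)<\infty$. In this case, for every $\eps>0$, there is a solution with $\|Z\|_2^2\le\cE_*+\eps$.
\end{Theorem}

The ``only if'' part is trivial, and the rest of the section is devoted to the converse.

\subsection{Accelerating the Brownian motion}
An \emph{acceleration} is a bounded progressive process $h\ge1$ whose \emph{size} $\operatorname{ess\,sup}\int_0^\infty h^2\1_{\{h>1\}}\ud t$ is finite. It defines a clock $a$ and a map $\Theta:\Omega\to\Omega$ by
\[
a_t=\int_0^th_s^2\,\ud s,\qquad(\Theta W)_{a_t}=\int_0^th_s\,\ud W_s.
\]
By L\'evy's theorem, $\Theta W$ is a Brownian motion for $(\cF_{a^{-1}(t)})$, so $\Theta$ preserves $\P$. For a random time $\theta$, we set
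\[
\tilde\theta:=a^{-1}(\theta\circ\Theta).
\]
If $\theta$ is a stopping time and $x$ is $\cF_\theta$-measurable, then $\tilde\theta$ is a stopping time and $x\circ\Theta$ is $\cF_{\tilde\theta}$-measurable. If the sizes of $h_m$ tend to zero, then $\Theta_mW\to W$ locally uniformly in probability. By Lusin's theorem, for random variables with values in a separable metric space,
\begin{equation}\label{eq:lusin}
F_m\to F\text{ in probability}\quad\Longrightarrow\quad F_m\circ\Theta_m\to F\text{ in probability}.
\end{equation}

\begin{Lemma}\label{lem:advance}
Let $0<\theta_1<\dots<\theta_p$ be bounded stopping times. There are accelerations of arbitrarily small size for which $\P(\tilde\theta_i<\theta_i\text{ for all }i)$ is arbitrarily close to one.
\end{Lemma}
\begin{proof}
We take
\[
h^2=1+\sum_{i=1}^p\frac{\eps_i}{\eps_i'}\1_{(\sigma_i',\sigma_i'+\eps_i']},\qquad0<\eps_i'\le\eps_i,
\]
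which has size at most $2\sum\eps_i$. Let $\Theta^{i}$ be the map obtained by keeping only the first $i$ terms of the sum, and let $\theta_0=0$. The parameters are chosen for $i=p,p-1,\dots,1$ in turn. Given $\eps_i$, we pick two terms $\sigma_i<\sigma_i'<\theta_i$ of a strictly increasing sequence announcing $\theta_i$, and then $\eps_i'$, so that
\[
\theta_{i-1}<\sigma_i,\qquad\theta_i<\sigma_i+\eps_i,\qquad\sigma_i'+\eps_i'<\theta_i
\]
outside an event of small probability. By \eqref{eq:lusin}, we may require $\eps_1,\dots,\eps_{i-1}$ to be so small that $\sigma_i\circ\Theta^{i-1}<\sigma_i'$ outside another such event.

When all these inequalities hold, the paths $\Theta W$ and $\Theta^{i-1}W$ agree up to time $\sigma_i'$. Galmarino's test then gives $\sigma_i\circ\Theta=\sigma_i\circ\Theta^{i-1}<\theta_i$. Since $\Theta$ preserves $\P$, we conclude that, with probability close to one,
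$\theta_i\circ\Theta<\sigma_i\circ\Theta+\eps_i<\theta_i+\eps_i\le a_{\theta_i}$ for all $i$.
\end{proof}

The next lemma says that a stopping point which is close to a random compact set can be moved to just \emph{before} a point of that set.

\begin{Lemma}\label{lem:anticipate}
Let $H$ be a random compact subset of $(0,T]\times\R^q$. Let $\rho_m\le T$ be stopping times and $x_m$ random vectors such that $\dist((\rho_m,x_m),H)\to0$ in probability. Then, along a subsequence, there are accelerations $h_m$ with sizes tending to zero, and numbers $\eps_m\to0$, such that $\P((\tilde\rho_m,x_m\circ\Theta_m)\in U_{\eps_m})\to1$, where
\[
U_\eps:=\{(t,x):\ t<t'<t+\eps\text{ and }|x-x'|<\eps\text{ for some }(t',x')\in H\}.
\]
\end{Lemma}
\begin{proof}
By tightness, a subsequence of $(\rho_m,x_m)$ converges stably \cite{JM} to a variable $(\theta,x)\in H$, which we realize on $\Omega\times[0,1]$. The maps $\Theta$ act on the first factor. The right-continuous process $F_t=\P(\theta\le t\,|\,W)$ is adapted. Indeed, if $\varphi$ is continuous and vanishes after $t+\eps$, then $\E[\varphi(\theta)|W]$ is a weak limit of the $\cF_{t+\eps}$-measurable variables $\varphi(\rho_m)$.

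Fix $\eps>0$. For each $\omega$, the set $U_\eps$ is open. Two points of $H\setminus U_\eps$ with different time coordinates are at distance at least $\eps$, so only finitely many times occur in $H\setminus U_\eps$. Hence, a.s.\ on $\{(\theta,x)\notin U_\eps\}$, $\theta$ is a jump time of $F$. Let $\theta_1<\dots<\theta_p$ be the successive times at which $F$ jumps by at least $1/p$, with $\theta_i=T+i$ if there is no $i$-th such time. For large $p$,
\[
\P\big((\theta,x)\in U_\eps\ \text{ or }\ \theta\in\{\theta_1,\dots,\theta_p\}\big)>1-\eps.
\]

Consider a sequence of accelerations given by Lemma \ref{lem:advance}. By \eqref{eq:lusin}, $(\tilde\theta,x\circ\Theta)\to(\theta,x)$ in probability. Applying \eqref{eq:lusin} to $\1_{\{\theta=\theta_i\}}$, we also see that $\tilde\theta=\tilde\theta_i<\theta$ on $\{\theta=\theta_i\}$, up to events of vanishing probability. Thus one of these accelerations, of size less than $\eps$, satisfies $\P((\tilde\theta,x\circ\Theta)\in U_\eps)>1-\eps$.

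Fix this acceleration. Conditioning the test variables on $\Theta W$ shows that $(\rho_m,x_m)\circ\Theta$ converges stably to $(\theta,x)\circ\Theta$. The portmanteau theorem for stable convergence, which applies to random open sets, gives $\liminf_m\P((\tilde\rho_m,x_m\circ\Theta)\in U_\eps)>1-\eps$. A diagonal argument ends the proof.
\end{proof}

\subsection{Extension of partial solutions}
Let $(Y^n)$ be as in Theorem \ref{thm:criterion}. Passing to a subsequence, we assume that \eqref{eq:defect} holds a.s., that $\cE(Y^n)$ is finite and tends to $\cE_*$, and that $Y^n_0\to y_*\in D$.

We need some room before the initial time. We therefore shift the data and the $Y^n$ by one unit of time, so that they depend only on the increments of $W$ after time $1$. On $[0,1]$ we take $f=0$ and keep $Y^n$ constant, and we still call $T$ the new horizon. It suffices to solve this problem. Indeed, freezing $W|_{[0,1]}$ in a solution gives a.s.\ a solution of the original problem, and for some of these $\|Z\|_2^2$ does not exceed its mean.

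Define the remaining energy and the extended graph by
\[
c^n_t=\E_t\Big[\int_t^T|Z^n|^2\ud s+\Var_T(K^n)-\Var_t(K^n)\Big],\qquad X^n_t=(t,Y^n_t,c^n_t),
\]
and set
\[
G=\bigcap_m\overline{\bigcup_{n\ge m}\{X^n_t:t\le T\}}\subset[0,T]\times D\times\R_+,\qquad v(t,y)=\inf\{c:(t,y,c)\in G\}.
\]
The function $v$ is lower semicontinuous, and the infimum is attained when it is finite. The part of $G$ above $[0,t]$ is an $\cF_{t+\eps}$-measurable random closed set for all $\eps>0$, hence it is $\cF_t$-measurable. So $G$ is progressive, and the debut and measurable selection theorems apply to the sets derived from it below.

\begin{Definition}
A \emph{partial solution} is a pair $S=(Y,\tau)$, where $\tau$ is a stopping time with values in $[1,T]$ and $Y$ is a solution on $[0,\tau]$, such that
\[
J(S):=\|Z\|_2^2+\E v(\tau,Y_\tau)<\infty.
\]
Its \emph{progress} is $\phi(S):=\E[\tau-v(\tau,Y_\tau)]\le T$. For two partial solutions, we set
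\[
q(S,S'):=\E\int_0^\tau\big(|Y-Y'|+|Z-Z'|\big)\ud t+\big(J(S')-J(S)\big)^+
\]
if $\tau'\ge\tau$ a.s., and $q(S,S'):=\infty$ otherwise.
\end{Definition}

The function $q$ satisfies the triangle inequality. The pair $S_0=(y_*,1)$ is a partial solution, and $J(S_0)\le\cE_*$.

\begin{Proposition}\label{prop:extend}
Let $S=(Y,\tau)$ be a partial solution with $\P(\tau<T\text{ or }Y_\tau\ne\xi)>0$. Then there are partial solutions $S'_m$ such that $q(S,S'_m)\to0$ and $\liminf\phi(S'_m)>\phi(S)$.
\end{Proposition}

\begin{proof}
Let $A_t=\int_0^{t\wedge\tau}(g+|k|+|Z|^2)\,\ud s$ and $\zeta=(\tau,Y_\tau,v(\tau,Y_\tau))\in G$. Choose $\Lambda$ so large that
\[
B:=\{A_\tau<\Lambda,\ v(\tau,Y_\tau)<\Lambda\}\in\cF_\tau,\qquad B_*:=B\cap\{\tau<T\text{ or }Y_\tau\ne\xi\}
\]
have positive probability. Fix $\Gamma>\Lambda/\P(B_*)$, and let $\delta=\delta_{\Lambda+1}$ be given by Proposition \ref{prop:local}. Unless stated otherwise, limits of random variables are taken in probability as $m\to\infty$.

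\step{1} \emph{We find an approximate solution passing near $\zeta$.} Take $\tau_m<\tau$ announcing $\tau$ fast enough for $\zeta_m=\E[\zeta|\cF_{\tau_m}]$ to satisfy $\P(|\zeta_m-\zeta|<1/m)\to1$. Let $s_m$ be the first $t\in[\tau_m,T]$ at which $|X^n_t-\zeta_m|\le1/m$ for some $n\in\{m,\dots,N_m\}$, and let $n_m$ be the least such $n$. If there is no such time, set $s_m=T$ and $n_m=m$. Since $\zeta\in G$, we can choose $N_m$ so that this happens with vanishing probability. The index $n_m$ is $\cF_{s_m}$-measurable, and we denote it by $n$. Then $X^n_{s_m}\to\zeta$, and the events
\[
B_m=\{\P(B|\cF_{\tau_m})>1/2,\ c^n_{s_m}\le\Lambda\}\in\cF_{s_m}
\]
satisfy $\1_{B_m}\to\1_B$. Along a subsequence, both limits hold a.s.

\step{2} \emph{We follow it until it has made definite progress.} Outside $B_m$, let $\rho_m=s_m$. On $B_m$, let $\rho_m$ be the first $t\ge s_m$ such that $t=T$, or $c^n_t=\Gamma$, or
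\begin{equation}\label{eq:stop}
|Y^n_t-Y^n_{s_m}|+\int_{s_m}^t(g+|Z^n|^2)\,\ud s+\Var_t(K^n)-\Var_{s_m}(K^n)=\delta.
\end{equation}
Put $Q_m=\int_{s_m}^{\rho_m}|Z^n|^2\ud s+\Var_{\rho_m}(K^n)-\Var_{s_m}(K^n)$. By optional sampling,
\begin{equation}\label{eq:Q}
\E[c^n_{s_m}-c^n_{\rho_m}]=\E Q_m,\qquad\P(B_m,\ c^n_{\rho_m}=\Gamma)\le\Lambda/\Gamma.
\end{equation}
We claim that
\begin{equation}\label{eq:gain}
\liminf\E[\rho_m-s_m+Q_m]>0.
\end{equation}
Otherwise, along a subsequence, the left-hand side of \eqref{eq:stop} at $t=\rho_m$ tends to zero, and $(\rho_m,Y^n_{\rho_m})\to(\tau,Y_\tau)$. As $Y^n_T\to\xi$, this implies $\P(B_*,\rho_m=T)\to0$. On $B_*$, the stop is thus caused by $c^n$, up to events of vanishing probability. Hence $\P(B_*)\le\Lambda/\Gamma$, a contradiction.

\step{3} \emph{We choose a new endpoint in $G$.} On $B$, consider the compact set
\[
H'=\Big\{(t,y,c)\in G:\ t\ge\tau,\ \ |y-Y_\tau|+\int_\tau^tg\,\ud s\le\delta,\ \ c\le\Gamma\Big\},
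\]
which contains $\zeta$, and denote its time sections by $H'_t$. Let $\bar\rho=\inf\{t\ge\tau:H'_t=\emptyset\}$ and $H=H'\cap\{t\le\bar\rho\}$. Outside $B$, let $\bar\rho=\tau$ and $H=\{\zeta\}$. By compactness, $H_t\ne\emptyset$ for all $t\in[\tau,\bar\rho]$, including $t=\bar\rho$.

We have $\dist(X^n_{\rho_m},H)\to0$ a.s. This is clear outside $B$. On $B$, let $(t^*,x^*)$ be a limit point of the bounded sequence $X^n_{\rho_m}$. Along the corresponding subsequence, each $t\in[\tau,t^*]$ is a limit of times $t_m\in[s_m,\rho_m]$, and the limit points of $X^n_{t_m}$ belong to $H'$. Therefore $t^*\le\bar\rho$ and $(t^*,x^*)\in H$.

Apply Lemma \ref{lem:anticipate} with $x_m=(Y^n_{\rho_m},c^n_{\rho_m})$, and define
\[
\tau'=\bar\rho\wedge\inf\{t\ge\tilde\rho_m:\ \dist(x_m\circ\Theta_m,H_t)\le\eps_m\}\in[\tau,\bar\rho].
\]
Select an $\cF_{\tau'}$-measurable point $(\eta,c')\in H_{\tau'}$, within $\eps_m$ of $x_m\circ\Theta_m$ whenever the infimum is finite. Then
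\begin{equation}\label{eq:end}
\P(\tau'\ge\tilde\rho_m)\to1,\qquad(\tau',\eta,c')-X^n_{\rho_m}\circ\Theta_m\to0.
\end{equation}
By \eqref{eq:lusin}, we also have
\begin{equation}\label{eq:start}
X^n_{s_m}\circ\Theta_m\to\zeta,\qquad\tilde s_m\to\tau,\qquad\1_{B_m}\circ\Theta_m\to\1_B.
\end{equation}

\step{4} \emph{We solve backward from this endpoint.} Let $\sigma=\inf\{t:A_t\ge\Lambda\}$ and $\tau^*=\sigma\wedge\tau'$. If $\sigma<\infty$, then $B$ does not occur and $\sigma\le\tau=\tau'$. Let $\bar Y$ be equal to $Y$ until $\tau$, and solve $\ud\bar Y=-f(t,\bar Y,0)\,\ud t$ afterwards. By the definition of $H$, Proposition \ref{prop:local} applies to $\bar Y$ on $[0,\tau^*]$, with the constant $\Lambda+1$ and the terminal value $\eta\1_{\{\sigma=\infty\}}+Y_\sigma\1_{\{\sigma<\infty\}}$. We denote the resulting solution by $Y'$, and continue it by $Y$ on $[\sigma,\tau]$ when $\sigma<\infty$. Then $Y'_{\tau'}=\eta$ and $v(\tau',\eta)\le c'$, so $S'_m=(Y',\tau')$ is a partial solution.

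\step{5} \emph{We identify $Y'$ asymptotically.} Let $a$ be the clock of $h_m$, and set
\[
I_t=\big((Y^n_{\cdot\wedge\rho_m}-Y^n_{\cdot\wedge s_m})\circ\Theta_m\big)_{a_t},\qquad\hat Y=Y+I.
\]
The semimartingale $I$ moves only on $[\tilde s_m,\tilde\rho_m]$, and $|I|\le\delta$. Transforming the three terms of \eqref{eq:decomp} separately, we write $\ud I=\ud\tilde K-\tilde f\,\ud t+\tilde Z\,\ud W$. Here $\int|\tilde Z|^2\ud t+\Var_T(\tilde K)=Q_m\circ\Theta_m\le\delta$ and $\int|\tilde f|\,\ud t\le C$. On $[0,\tau^*]$, we have $\hat Z=Z+\tilde Z$ and
\[
\hat K=K+\tilde K+\int_0^\cdot e_t\,\ud t,\qquad e_t=f(t,\hat Y_t,\hat Z_t)-\1_{\{t\le\tau\}}f(t,Y_t,Z_t)-\tilde f_t.
\]
In particular, $\Var_{\tau^*}(\hat K)$ is bounded by a deterministic constant independent of $m$. By \eqref{eq:start} and the continuity of $Y$,
\begin{equation}\label{eq:close}
\sup_{t\ge\tilde s_m}\big|\hat Y_t-(Y^n_{\cdot\wedge\rho_m}\circ\Theta_m)_{a_t}\big|\to0.
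\end{equation}

Let us check that $\int_0^{\tau^*}|e_t|\,\ud t\to0$. We have $e=0$ before $\tilde s_m\wedge\tau$. Let $O$ be the union of $\{h_m>1\}$, of the interval between $\tilde s_m$ and $\tau$, and of the interval between $\tilde\rho_m$ and $\tau'$. The Lebesgue measures of $O$ and $a(O)$ tend to zero. So does the contribution of $O$, by the bound $|f|\le g+L|z|$ and the Cauchy--Schwarz inequality. At the remaining times, $Z_t=0$ and $h_m=1$, and \eqref{eq:close} gives
\[
e_t=\big(f_t-(f\circ\Theta_m)_{a_t}\big)(\hat Y_t,\tilde Z_t)+o(1)
\]
uniformly. Since $\dot a\ge1$,
\[
\int_0^T\|f_t-(f\circ\Theta_m)_{a_t}\|\,\ud t\le\int_0^T\|f_t-f_{a_t}\|\,\ud t+\int_0^T\|f_t-f_t\circ\Theta_m\|\,\ud t.
\]
The first term tends to zero by the density of continuous functions in $L^1$, and the second by \eqref{eq:lusin}. We conclude with \eqref{eq:gen}.

Before $\tilde s_m$ we have $\hat Y=Y$, and the variation of $K$ after $\tilde s_m$ tends to zero. Hence \eqref{eq:defect}, \eqref{eq:close} and \eqref{eq:nu1} imply
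\[
\sup_t\fd(\hat Y_t)+\int_0^{\tau^*}\nu(\hat Y,\ud\hat K)\to0.
\]
Up to events of vanishing probability, $\tau^*=\tau'\ge\tilde\rho_m$ on $B$, and $I=0$ outside $B$. So, with probability tending to one, $I$ is constant after $\tau^*$. By \eqref{eq:end} and \eqref{eq:close}, $\hat Y_{\tau^*}-Y'_{\tau^*}\to0$. On $[0,\tau^*]$, both $\hat Y$ and $Y'$ satisfy \eqref{eq:tame} uniformly in $m$. Thus Proposition \ref{prop:stab} applies, and its right-hand side tends to zero by uniform integrability. We obtain
\begin{equation}\label{eq:ident}
\sup_t|Y'_t-Y_t-I_t|\to0,\qquad\|Z'-Z-\tilde Z\|_2\to0.
\end{equation}

\step{6} Since $\tilde s_m\to\tau$, we have $\E\int_0^\tau(|I|+|\tilde Z|)\,\ud t\to0$ and $\langle Z,\tilde Z\rangle_2\to0$. By \eqref{eq:ident}, the integral term in $q(S,S'_m)$ tends to zero, and $\|Z'\|_2^2\le\|Z\|_2^2+\E Q_m+o(1)$. The variables $c'-v(\tau,Y_\tau)$ and $c^n_{\rho_m}-c^n_{s_m}$ are bounded by $\Gamma$. Therefore \eqref{eq:Q}, \eqref{eq:end} and \eqref{eq:start} give
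\[
\E[c'-v(\tau,Y_\tau)]=-\E Q_m+o(1),\qquad\E[\tau'-\tau]=\E[\rho_m-s_m]+o(1).
\]
It follows that $J(S'_m)\le J(S)+o(1)$ and $\phi(S'_m)\ge\phi(S)+\E[\rho_m-s_m+Q_m]-o(1)$. In view of \eqref{eq:gain}, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}
Starting from $S_0$ and $r_0=\eps$, we construct partial solutions $S_j=(Y^{(j)},\tau_j)$ and radii $r_j>0$. Write $\mathcal B_j=\{S':q(S_j,S')<r_j\}$. Given $S_j$ and $r_j$, choose $S_{j+1}\in\mathcal B_j$ with
\begin{equation}\label{eq:greedy}
\phi(S_{j+1})\ge\sup_{\mathcal B_j}\phi-2^{-j}.
\end{equation}
Then choose $r_{j+1}<2^{-j}\wedge(r_j-q(S_j,S_{j+1}))$, so that $\mathcal B_{j+1}\subset\mathcal B_j$. We take $r_{j+1}$ so small that
\[
|\langle Z'-Z^{(j+1)},Z^{(j+1)}\rangle_2|\le2^{-j-1}\qquad\text{for all }S'\in\mathcal B_{j+1}.
\]
This is possible by truncating $Z^{(j+1)}$, because $\|Z'\|_2^2\le\cE_*+\eps$ on $\mathcal B_0$. For $l>j\ge1$, we get
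\[
\|Z^{(l)}-Z^{(j)}\|_2^2\le\|Z^{(l)}\|_2^2-\|Z^{(j)}\|_2^2+2^{1-j}.
\]
Hence the bounded sequence $\|Z^{(j)}\|_2$ converges, and $Z^{(j)}$ converges for $\|\cdot\|_2$.

Let $\tau$ be the increasing limit of $\tau_j$. By Lemma \ref{lem:kbound}, the drifts of the $Y^{(j)}$ are dominated by a sequence converging in $L^1(\ud t\otimes\ud\P)$. Along a subsequence, the paths of $Y^{(j)}$ are therefore a.s.\ equicontinuous. As $\sum r_j<\infty$, they are a.s.\ Cauchy in $L^1(0,\tau_i)$ for each $i$, so they converge uniformly. By the same domination and Lemma \ref{lem:closed}, the limit $Y$ is a solution on $[0,\tau]$.

Fatou's lemma and the lower semicontinuity of $v$ show that $S=(Y,\tau)$ is a partial solution with $J(S)\le\liminf J(S_j)$ and $\phi(S)\ge\limsup\phi(S_j)$, along this subsequence. In particular, for every $j$,
\[
q(S_j,S)\le q(S_j,S_{j+1})+r_{j+1}<r_j.
\]
If $q(S,S'_m)\to0$, then $S'_m$ eventually belongs to each $\mathcal B_j$, and \eqref{eq:greedy} gives $\limsup\phi(S'_m)\le\phi(S)$. By Proposition \ref{prop:extend}, we must have $\tau=T$ and $Y_T=\xi$ a.s. Finally, $\|Z\|_2^2\le J(S)\le\cE_*+\eps$. \qed

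\section{Existence of solutions in any dimension}\label{sec:existence}

Let $\pi:\hat D\to D$ be the universal cover, equipped with the lifted length metric. It is a proper geodesic space, and $\pi$ maps its geodesics to geodesics of $D$.

\begin{Assumption}\label{ass:convex}
There is a locally Lipschitz function $\psi:\hat D\to\R$ such that $t\mapsto\psi(\gamma_t)-\ell^2t^2$ is convex for every geodesic $\gamma:[0,1]\to\hat D$ of length $\ell$.
\end{Assumption}

\begin{Theorem}[Existence]\label{thm:existence}
Let Assumption \ref{ass:convex} hold. Then \eqref{eq:rbsde} has a solution for all data satisfying Assumption \ref{ass:f}. It can be chosen with $\cE(Y)\le C\,\E\int_0^Tg_t\,\ud t$, where $C$ depends only on $D,R,\psi,L,T$.
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:criterion} and Lemma \ref{lem:kbound}, it suffices to find an approximating sequence with
\begin{equation}\label{eq:goal}
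\limsup\cE(Y^j)\le C\,\E\int_0^Tg_t\,\ud t.
\end{equation}
As in \cite{Kendall,ACNR}, we iterate a mean backward in time, and as in \cite{ACNR} we add a transport step. Since the mean is no longer a contraction, the values to be averaged may be far apart. When this happens, we discard the Brownian increment and move along a geodesic. The function $\psi$ will show that this is rarely needed.

\step{1} We may assume that the data are \emph{simple}, in the following sense. First, $\xi$ takes finitely many values and is continuous at a.e.\ path. Second, $[0,T)$ splits into finitely many intervals $[s,s')$, on each of which $f_t$ is a fixed function of $W|_{[0,s]}$, with finitely many values in $\cL$ and continuous at a.e.\ path. Indeed, general data admit simple approximations with $\E[|\xi^l-\xi|+\int\|f^l_t-f_t\|\,\ud t]\to0$. Replacing $f^l$ by $f$ in \eqref{eq:decomp} changes $K$ by $\int(f-f^l)(t,Y,Z)\,\ud t$. By \eqref{eq:gen}, the expected variation of this term tends to zero, uniformly for bounded $\|Z\|_2$. A diagonal argument and \eqref{eq:nu1} thus reduce \eqref{eq:goal} to simple data. For such data, $g$ is bounded.

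The function $\psi$ grows at least quadratically along the geodesics issued from a point, so its sublevel sets are compact. We fix one of them, $\mathcal K$, such that $\pi(\mathcal K)=D$. It contains the geodesics between its points, and $\psi$ is Lipschitz on its $1$-neighborhood.

\step{2} We define a scheme on a tree. For large $j$, let $\eps=4^{-j}$, $N=2^{20j}$, $\delta=T/N$ and $t_i=i\delta$. Partition $\R^{d'}$ into $2^j$ cells of equal standard Gaussian measure, with barycenters $q_l$, in such a way that the mean square quantization error tends to zero as $j\to\infty$. Note that $|q_l|\le C2^{j/2}$. A node is a word $\alpha$ of length $i\le N$ in the letters $1,\dots,2^j$. It determines the piecewise linear path $w^\alpha$ on $[0,t_i]$ with increments $\sqrt\delta q_{\alpha_1},\dots,\sqrt\delta q_{\alpha_i}$. Let $\varphi_\alpha$ and $g_\alpha$ be the values of $f_{t_i}$ and $g_{t_i}$ on this path.

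We attach points $y_\alpha\in\mathcal K$ to the nodes by backward induction. If $i=N$, then $y_\alpha$ is a lift of $\xi(w^\alpha)$. If $i<N$, we call $\alpha$ \emph{bad} when two of the points $y_{\alpha l}$ attached to its children are at a distance $\ell>\eps$. In that case, we retain only these two children, let $y_\alpha$ be the midpoint of a minimizing geodesic between their points, and set $S_\alpha=\ell^2$.

Otherwise, $\alpha$ is \emph{good}, and all its children are retained. We group the points $y_{\alpha l}$ in pairs and replace each pair by the midpoint of a minimizing geodesic. After $j$ such rounds, one point $m_\alpha\in\mathcal K$ is left. The diameter at most doubles at each round, so all the geodesics $\gamma$ that are used lie in a set of diameter $C2^{-j}$. Let $\ell_\gamma$ be the length of $\gamma$, and $p_\gamma$ the proportion of the children from which it is built. Set $S_\alpha=\sum_\gamma p_\gamma\ell_\gamma^2$. By Assumption \ref{ass:convex},
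\[
\psi(m_\alpha)+\tfrac14S_\alpha\le2^{-j}\sum_l\psi(y_{\alpha l}).
\]
The Euclidean mean $\bar y_\alpha$ of the points $\pi y_{\alpha l}$ satisfies
\begin{equation}\label{eq:mean}
\bar y_\alpha-\pi m_\alpha=\sum_\gamma\frac{p_\gamma}2\int_0^1\big(s\wedge(1-s)\big)(\pi\gamma)''(s)\,\ud s.
\end{equation}
By Lemma \ref{lem:geod}, this is an integral of normal vectors, of total mass at most $S_\alpha/(8R)$.

Next, descend from $\pi m_\alpha$ to a child by $j$ fair choices between the endpoints of a geodesic. Each move is the sum of a martingale increment of size at most $\ell_\gamma/2$ and a drift of size at most $\ell_\gamma^2/(8R)$. Hence the variance of the points $\pi y_{\alpha l}$ is at most $(\frac12+Cj4^{-j})S_\alpha\le S_\alpha$. If $l$ is the random cell containing $(W_{t_{i+1}}-W_{t_i})/\sqrt\delta$, we can write
\[
\pi y_{\alpha l}=\bar y_\alpha+\int_{t_i}^{t_{i+1}}Z^\alpha_t\,\ud W_t,\qquad\E\int_{t_i}^{t_{i+1}}|Z^\alpha_t|^2\ud t\le S_\alpha.
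\]
Define
\[
F_\alpha=\E\int_{t_i}^{t_{i+1}}\varphi_\alpha(\pi m_\alpha,Z^\alpha_t)\,\ud t,\qquad\text{so that}\qquad|F_\alpha|\le\delta g_\alpha+L\sqrt{\delta S_\alpha}.
\]
Let $y_\alpha$ minimize $\psi$ on the fiber above $P(\pi m_\alpha+F_\alpha)$. Then $y_\alpha\in\mathcal K$, and lifting the path $s\mapsto P(\pi m_\alpha+sF_\alpha)$ shows that $\psi(y_\alpha)\le\psi(m_\alpha)+C|F_\alpha|$. At every node, good or bad, we therefore have
\begin{equation}\label{eq:lyap}
\psi(y_\alpha)+\tfrac18S_\alpha\le\big(\text{mean of }\psi(y_{\alpha l})\text{ over the retained children}\big)+C\delta g_\alpha.
\end{equation}

\step{3} We now run through the tree along a random branch $\alpha(0),\dots,\alpha(N)$. At a good node, the next letter is the cell of $(W_{t_{i+1}}-W_{t_i})/\sqrt\delta$. At a bad node, the sign of the first coordinate of this increment selects one of the two retained children. Summing \eqref{eq:lyap}, and using $g\ge1$, we get
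\begin{equation}\label{eq:sum}
\E\sum_iS_{\alpha(i)}\le C\,\E\sum_i\delta g_{\alpha(i)}.
\end{equation}
The expected number of bad steps is thus $O(\eps^{-2})=O(2^{4j})$. Each of them lasts a time $\delta$ and alters the quantized path by $O(2^{j/2}\sqrt\delta)$. Hence their total duration tends to zero, and $w^{\alpha(N)}\to W$ uniformly, in probability. Since the data are simple, with probability tending to one we have $\pi y_{\alpha(N)}=\xi$, and $\varphi_{\alpha(i)}=f_t$ on $[t_i,t_{i+1})$ for all but a bounded number of indices $i$. In particular, the right-hand side of \eqref{eq:sum} tends to $C\,\E\int_0^Tg_t\,\ud t$.

\step{4} We interpolate the points $\pi y_{\alpha(i)}$ by a process $X$ of the form
\[
\ud X=\ud K-\bar F\,\ud t+Z\,\ud W.
\]
On a bad step, we use \eqref{eq:geomart}, with $p$ the conditional probability of the second retained child, and $\bar F=0$. On a good step, we take $Z=Z^\alpha$ and $\bar F=F_\alpha/\delta$. We let $K$ run successively through the normal vectors in \eqref{eq:mean}, and then through $\pi m_\alpha+F_\alpha-\pi y_\alpha\in\fn(\pi y_\alpha)$. During a good step, $X$ and the base points of these normal vectors stay within $o(1)$ of $\pi m_\alpha$, uniformly. By \eqref{eq:nu1} and \eqref{eq:sum},
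\[
\sup_t\fd(X_t)=o(1),\qquad\int_0^T\nu(X,\ud K)\le o(1)\Var_T(K),
\]
and $\limsup_j\big(\|Z\|_2^2+\E\Var_T(K)\big)\le C\,\E\int_0^Tg_t\,\ud t$.

Finally, set $Y^j=X+\int_0^\cdot(\bar F_t-f(t,X_t,Z_t))\,\ud t$. Let $b_t=\varphi_\alpha(\pi m_\alpha,Z_t)$ on good steps, and $b_t=0$ on bad ones. By Step 3 and the Cauchy--Schwarz inequality, $\E\int_0^T|b_t-f(t,X_t,Z_t)|\,\ud t\to0$. The process $\int_0^\cdot(\bar F-b)\,\ud t$ is a martingale along the grid, and
\[
\E\sum_i\Big(\int_{t_i}^{t_{i+1}}|\bar F-b|\,\ud t\Big)^2\le4\delta\|b\|_2^2\to0.
\]
Therefore $\E\sup_t|Y^j_t-X_t|\to0$. Since $Z^j=Z$ and $\Var_T(K^j-K)\le LT\sup_t|Y^j_t-X_t|$, the sequence $(Y^j)$ satisfies \eqref{eq:defect} and \eqref{eq:goal}.
\end{proof}

\begin{Corollary}\label{cor:examples}
Assumption \ref{ass:convex} holds, and hence \eqref{eq:rbsde} has a solution, in each of the following cases.
\begin{enumerate}
\item The set $D$ is locally CAT(0) for its length metric.
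\item The dimension is $d=2$.
\item There is $\psi\in C^2(\R^d)$ such that $\nabla^2\psi(x)$ is positive definite and $\nabla\psi(x)\cdot u\ge0$, for all $x\in D$ and $u\in\fn(x)$. This is the case if $D$ is star-shaped.
\end{enumerate}
\end{Corollary}
\begin{proof}
(1) By the Cartan--Hadamard theorem \cite[II.4.1]{BH}, $\hat D$ is CAT(0). We take for $\psi$ the squared distance to a point.

(2) The semiconvexity of $\fd$ gives $\fd(x+s(y-x))\le Cs(1-s)|y-x|^2$ for nearby $x,y\in D$. For small $r$, the map $(y,s)\mapsto P(x+s(y-x))$ therefore contracts $D\cap\bar B(x,r)$ within itself, along rectifiable paths. A closed, simply connected and rectifiably connected planar set is CAT(0) for its length metric \cite{Bishop,Ricks}. So (1) applies.

(3) By Lemma \ref{lem:geod}, $(\psi\circ\gamma)''\ge c|\dot\gamma|^2$ along geodesics, with $c>0$. A multiple of $\psi\circ\pi$ is thus suitable. If $D$ is star-shaped about $o$, then $o-x$ is tangent to $D$ at $x$, and we take $\psi(x)=|x-o|^2$.
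\end{proof}

\begin{Remark}
The weak star-shape property of \cite{CNR} provides a convex $C^2$ function whose derivative in the exterior normal direction is positive on the boundary. Adding $\eps|x|^2$ to it leads to case (3). Note also that $D$ may have an empty interior. By Nash's embedding theorem, Theorem \ref{thm:existence} thus applies to any compact connected Riemannian manifold, with or without a smooth boundary, that satisfies Assumption \ref{ass:convex}.
\end{Remark}

\section{Uniqueness, and the case of dimension two}\label{sec:unique}

In this section, $D$ is the closure of a Lipschitz domain, which is true under property \textbf{(R)}. We consider the condition
\begin{equation}\label{eq:expo}
\E\exp\Big(\lambda\int_0^T|f(t,y_0,0)|\,\ud t\Big)<\infty\qquad\text{for all }\lambda>0.
\end{equation}
It is implied by the BMO assumption of \cite[Section 4]{ACNR}. We follow that paper in using the squared geodesic distance $\Psi$ as a Lyapunov function. Its second-order expansion, which is obtained there by planar arguments, is avoided here by adding a small multiple of the squared Euclidean distance.

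\begin{Theorem}[Uniqueness]\label{thm:unique}
Let $D\subset\R^d$ be the closure of a Lipschitz domain, and assume that it is CAT(0) for its length metric. Under \eqref{eq:expo}, equation \eqref{eq:rbsde} has exactly one solution.
\end{Theorem}
\begin{proof}
Existence is given by Corollary \ref{cor:examples}.

\step{1} Let $\overrightarrow{xy}$ be the initial velocity of the geodesic from $x$ to $y$, parametrized by $[0,1]$. This geodesic is unique and depends continuously on $(x,y)$. By Lemma \ref{lem:geod}, $\overrightarrow{xy}$ is continuous as well, and
\begin{equation}\label{eq:log}
|\overrightarrow{xy}|\le C|x-y|,\qquad|\overrightarrow{xy}+\overrightarrow{yx}|\le C|x-y|^2,\qquad\overrightarrow{xy}\cdot u\le0\quad\text{for }u\in\fn(x).
\end{equation}
In the interior of $D\times D$, the function $\Psi$ is locally convex, by the CAT(0) property. Varying short initial and final segments of the geodesic gives a smooth function touching $\Psi$ from above at $(x,y)$, with gradient $-2(\overrightarrow{xy},\overrightarrow{yx})$. Hence $\Psi$ is $C^1$ in the interior, with this gradient.

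Since the domain is Lipschitz, there is a smooth vector field $V$ such that $x\mapsto x+\eps V(x)$ maps $D$ into its interior for all small $\eps>0$. Let $Y,Y'$ be continuous $D$-valued semimartingales. We apply It\^o's formula to mollifications of $\Psi$, along the images of $Y$ and $Y'$ under this map. Passing to the limit, we get
\[
\ud\Psi(Y,Y')\ge-2\overrightarrow{YY'}\cdot\ud Y-2\overrightarrow{Y'Y}\cdot\ud Y'.
\]
For an interior point $o$, the function $\Psi(o,\cdot)-|\cdot|^2$ is locally convex in the interior. The same argument gives $\ud\Psi(o,Y)\ge-2\overrightarrow{Yo}\cdot\ud Y+|Z|^2\ud t$.

\step{2} Let $Y$ be a solution and $Q=\int_0^T|Z|^2\ud t$. The last inequality and \eqref{eq:log} yield $Q\le C\int_0^Tg\,\ud t+N_T$, where $N$ is a martingale with $N_0=0$ and $\langle N\rangle_T\le CQ$. Since $\E\exp(\mu N_T-\frac12\mu^2\langle N\rangle_T)\le1$, we get $\E\exp(\frac\mu2Q-C\mu\int_0^Tg\,\ud t)\le1$ for small $\mu>0$. By \eqref{eq:expo} and the Cauchy--Schwarz inequality, $\E e^{\mu Q/4}<\infty$.

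\step{3} Let $Y,Y'$ be two solutions and $\Delta=Y-Y'$. By Step 1,
\[
\ud\Psi(Y,Y')\succeq-C\big(|\Delta|^2(g+|Z'|)+|\Delta||Z-Z'|\big)\ud t.
\]
By \eqref{eq:square} and Lemma \ref{lem:kbound},
\[
\ud|\Delta|^2\succeq\big(\tfrac12|Z-Z'|^2-C|\Delta|^2(g+|Z|^2+|Z'|^2)\big)\ud t.
\]
For $0<\eps\le1$, Young's inequality shows that $\Phi=\Psi(Y,Y')+\eps|\Delta|^2$ satisfies $\ud\Phi\succeq-b\,\Phi\,\ud t$, where $b=C_\eps g+C\eps(|Z|^2+|Z'|^2)$ and $C$ does not depend on $\eps$. For small $\eps$, $\exp\int_0^Tb\,\ud t$ is integrable by Step 2. Thus $\Phi\exp\int_0^\cdot b\,\ud t$ is a nonnegative submartingale vanishing at $T$, and $Y=Y'$.
\end{proof}

\begin{Theorem}[The planar case]\label{thm:planar}
Let $D\subset\R^2$ be the closure of a Lipschitz domain. Then \eqref{eq:rbsde} always has a solution. The solution is unique for all data satisfying \eqref{eq:expo} if and only if $D$ is simply connected.
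\end{Theorem}
\begin{proof}
Existence is Corollary \ref{cor:examples}(2). If $D$ is simply connected, it is CAT(0), and Theorem \ref{thm:unique} applies. Otherwise, a minimizing geodesic between two distinct lifts of a point $x$ projects to a nonconstant geodesic loop $\gamma$. For $f=0$ and $\xi=x$, both the constant $x$ and $\gamma(\P(W^1_T>0|\cF_t))$ are solutions, by \eqref{eq:geomart}.
\end{proof}

\begin{Remark}
In \eqref{eq:expo}, ``for all $\lambda$'' cannot be replaced by ``for some $\lambda$''. Take $D=\{z\in\mathbb C:1\le|z|\le2,\ \mathrm{Re}\,z\ge0\}$ and the clock $u(t)=t/(T-t)$, and let $B_{u(t)}=\int_0^t\sqrt{\dot u}\,\ud W^1$. Solve $\ud\theta=-\sin\theta\,\ud u+(1-\theta)\,\ud B_u$, with $\theta_0=1/2$, and stop it at the time $U$ when it hits $0$. The process $\theta$ stays below $1$, and the drift of $1-e^{-\theta}$ is bounded above by a negative constant. So $\E U$ is bounded uniformly in the starting point, and $U$ has a finite exponential moment. For $\xi=1$ and $f_t=-\dot u(t)\1_{\{u(t)<U\}}$, we have $\int_0^T|f_t|\,\ud t=U$. Both $Y=1$ and $Y_t=\exp(i\theta_{u(t)})$ are solutions, the latter with $k=-|f|(\cos\theta+\frac12(1-\theta)^2)Y$.
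\end{Remark}

\section{Non-existence in dimension three and higher}\label{sec:counter}

For $0\le\eps<1$, let
\[
D_\eps=\{x\in\R^3:\ 1\le|x|\le2,\ x_3\ge\eps\}.
\]
This set is contractible. It is the closure of a domain with property \textbf{(R)}, since its smooth faces meet transversally. Its normal cone at $x$ is generated by $-x$ if $|x|=1$, by $x$ if $|x|=2$, and by $-e_3$ if $x_3=\eps$.

For $\eps>0$, Assumption \ref{ass:convex} holds with $\psi(x)=|x-e_3/\eps|^2$. Indeed, $\nabla\psi\cdot u\ge0$ for the normals of the inner sphere and of the flat face, while near the outer sphere $D_\eps$ is locally convex and geodesics are straight. The situation changes at $\eps=0$.

By a \emph{generalized solution}, we mean a continuous $D$-valued semimartingale such that $\ud K=u\,\ud\Var(K)$ with $u\in\fn(Y)$. No moment condition and no absolute continuity are imposed.

\begin{Theorem}[Non-existence]\label{thm:counter}
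Let $D=D_0$.
\begin{enumerate}
\item For the constant generator $f=-e_3/T$, there is a terminal value that admits no generalized solution.
\item For $f=0$, there is a terminal value that admits no generalized solution with $\E\Var_T(K)<\infty$.
\end{enumerate}
In both cases, \eqref{eq:rbsde} has no solution. The same holds in $D_0\times[0,1]^{d-3}$ for every $d>3$.
\end{Theorem}
\begin{proof}
The last statement follows by projection on the first factor. By scaling, we take $T=1/2$. Then $f=-ae_3$, with $a=2$ in (1) and $a=0$ in (2).

\step{1} Let $Y'$ be a generalized solution with $|Y'_T|=1$, and let $h'=Y'\cdot e_3\ge0$. On $\{|Y'|>1\}$, we have $Y'\cdot\ud K'\ge0$. Hence $(|Y'|^2-1)^2$ is a bounded submartingale, and $|Y'|=1$ at all times. It\^o's formula for $|Y'|^2$ then gives
\[
\ud K'=-Y'\,\ud\ell'-e_3\,\ud m,\qquad\ud\ell'=\big(ah'+\tfrac12|Z'|^2\big)\ud t,
\]
where $m$ is nondecreasing and grows only on $\{h'=0\}$. In particular,
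\begin{equation}\label{eq:height}
-\ud h'\succeq\big(\tfrac12h'|Z'|^2-a\big)\ud t.
\end{equation}

\step{2} Let $s<t$. Let $h$, with values in $(0,1)$, and $\sigma$ be $\cF_s$-measurable continuous functions on $[s,t]$ such that
\begin{equation}\label{eq:ode}
\dot h=(1-h^2)\big(a-\tfrac12h\sigma^2\big).
\end{equation}
Let $\ud\theta=\sigma\,\ud B$, where $B$ is a real $(\cF_t)$-Brownian motion. By It\^o's formula,
\[
Y=\big(\sqrt{1-h^2}\,e^{i\theta},\,h\big)\in\mathbb C\times\R
\]
is a generalized solution on $[s,t]$, with $|Z|^2=(1-h^2)\sigma^2$, $\ud K=-Y\ud\ell$ and $\ud\ell=(ah+\frac12|Z|^2)\,\ud t$. We claim that
\begin{equation}\label{eq:rigid}
Y'_t=Y_t\ \text{ and }\ h_t>a(t-s)\quad\Longrightarrow\quad Y'=Y\ \text{ on }[s,t].
\end{equation}

This is a variant of the classical uniqueness argument in an open hemisphere \cite{Kendall,Picard91}. We work conditionally on $\cF_s$. By \eqref{eq:height}, $h'_r-ar$ is a bounded supermartingale, so $h'\ge c:=h_t-a(t-s)>0$ on $[s,t]$. Hence $m$ is constant there, and
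\[
h'_r\exp\Big(\frac12\int_s^r|Z'|^2\ud u-\frac{a(r-s)}c\Big)
\]
is a positive supermartingale. It follows that $\E_s\exp(\ell'_t-\ell'_s)<\infty$. Since $|Y|=|Y'|=1$, we have $\ud|Y-Y'|^2\succeq-|Y-Y'|^2\,\ud(\ell+\ell')$. Thus $|Y-Y'|^2e^{\ell+\ell'}$ is a dominated nonnegative local submartingale which vanishes at $t$. This proves \eqref{eq:rigid}.

\step{3} For (2), take $s=T/2$, $t=T$ and $h_s=1/2$. Let $\sigma^2$ be constant in time, equal to a finite $\cF_s$-measurable variable with infinite mean. The solution of \eqref{eq:ode} stays in $(0,1/2]$. Set $\xi=Y_T$. By \eqref{eq:rigid}, every generalized solution with this terminal value has $\Var_T(K')\ge3T\sigma^2/16$, which is not integrable.

\step{4} For (1), take
\[
h_t=t,\qquad\sigma_t^2=\frac2t\Big(2-\frac1{1-t^2}\Big),\qquad0<t\le T.
\]
Then \eqref{eq:ode} holds, and $\int_0^T\sigma^2\ud t=\infty$. We need an adapted process $e^{i\theta}$ on all of $(0,T]$, and we obtain it by the coupling argument of \cite{ES}.

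Choose $T=t_0>t_1>\cdots$, tending to zero. We build $\theta^j$ on $[t_j,T]$, starting from $0$, with $\ud\theta^j=\sigma\varsigma^j\ud W^1$ for a predictable sign $\varsigma^j$. Take $\varsigma^1=1$. Let $\varsigma^{j+1}$ be equal to $1$ before $t_j$, then to $-\varsigma^j$ until $e^{i\theta^{j+1}}$ meets $e^{i\theta^j}$, and to $\varsigma^j$ afterwards. We choose the $t_j$ with $\int_{t_j}^{t_{j-1}}\sigma^2\ud t$ so large that the meeting occurs before $t_{j-1}$ with probability at least $1-2^{-j}$. By the Borel--Cantelli lemma, on each $[t,T]$ with $t>0$, the pair $(e^{i\theta^j},\varsigma^j)$ is eventually independent of $j$. The limit defines a process $Y$ on $(0,T]$ as in Step 2, with $B=\int\varsigma\,\ud W^1$.

Set $\xi=Y_T$, and suppose that $Y'$ is a generalized solution on $[0,T]$ with this terminal value. Applying \eqref{eq:rigid} repeatedly with $s=3t/4$, we get $Y'=Y$ on $(0,T]$. Then $\int_0^T|Z'|^2\ud t=\infty$, which is impossible for a semimartingale.
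\end{proof}

\end{document}
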